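# A short proof of the first-order asymptotics of Byzantine CUSUM rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fellouris, Bayraktar and Lai determined the first-order worst-case detection delay of Low-Sum-CUSUM, the voting rule and two alarm rules when some sensors are controlled by an adversary. We derive all four results, under the original hypotheses, from one short proposition on homogeneous functions of independent CUSUM statistics. The deepest tool used is the strong law of large numbers.

## 1. The theorem

We use the model of Fellouris, Bayraktar and Lai [1]. There are $K$ sensors. Of these, $M$ are corrupt, and the other $n=K-M$ form the honest set $N$. Honest observations $X_t^k$ are independent over sensors and times. They have density $f$, except that the sensors in a set $B\subseteq N$ switch to density $g$ after an unknown time $\nu\ge0$. Put $b=|B|$ and $\ell=\log(g/f)$. The only assumption on the densities is
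$$0<I:=\int \ell\, g\,d\lambda<\infty .$$
It makes $\{f=0\}$ null under both laws. We discard this set, so $\ell$ takes values in $[-\infty,\infty)$.

An *attack* $\pi$ specifies the corrupt observations at each time $t$ as measurable functions of the honest observations up to $t$. It may depend on $\nu$ and $B$. Let $\mathcal F_t$ be the $\sigma$-field of the observations up to $t$. A stopping time $T$ has worst-case mean time to false alarm and worst-case delay
$$\mathcal A[T]=\inf_\pi \mathsf E_\infty^\pi T,\qquad
\mathcal J_B[T]=\sup_{\nu,\pi}\ \operatorname{ess\,sup}\ \mathsf E_\nu^{B,\pi}\big[(T-\nu)^+\mid\mathcal F_\nu\big].$$
We write $\mathsf P^B$ for the law of the honest data when $\nu=0$. Thus $\mathsf P_\infty=\mathsf P^\emptyset$.

Sensor $k$ has the CUSUM statistic
$$Y_0^k=0,\qquad Y_t^k=\big(Y_{t-1}^k+\ell(X_t^k)\big)^+ .$$
Let $Y_t$ be the vector of all $K$ statistics, and let $W_t=(Y_t^k)_{k\in N}$ be its honest part. Given a threshold $h>0$, a sensor *alarms* when its statistic first becomes at least $h$. For a vector $y$, let $\mathrm{low}_L(y)$ be the sum of its $L$ smallest entries, and let $\mathrm{max}_L(y)$ be its $L$-th largest entry. The four rules $T=T(h)$ are as follows.

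- **Low-Sum-CUSUM** ($1\le L\le n$): stop when $\mathrm{low}_L(Y_t)\ge h$.
- **Voting** ($M<L\le K$): stop when $\mathrm{max}_L(Y_t)\ge h$.
- **$L$-th alarm** ($M<L\le K$): stop when $L$ sensors have alarmed.
- **Group alarm** ($K=(2M+1)d$): split the sensors into $2M+1$ groups of size $d$. Run one CUSUM per group on the sum of its log-likelihood ratios, and stop when $M+1$ groups have alarmed.

For the last rule, fix $M+1$ groups that contain no corrupt sensor and call them *clean*.

As in [1], each rule is calibrated by a stopping time $R=R(h)$ that uses only honest data.

| Rule $T$ | $R$ | $\alpha$ | Condition on $B$ | $\beta$ |
|---|---|---|---|---|
| Low-Sum | first time $\mathrm{low}_L(W_t)\ge h$ | $n/L$ | $b>K-L$ | $b+L-K$ |
| Voting | first time $\mathrm{max}_{L-M}(W_t)\ge h$ | $L-M$ | $b\ge L$ | $1$ |
| $L$-th alarm | $(L-M)$-th honest alarm | $1$ | $b\ge L$ | $1$ |
| Group alarm | first alarm of a clean group | $1$ | $B=N$ | $d$ |

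**Theorem.** *In each row, $\mathcal A[T]\ge \mathsf E_\infty R$ for every $h>0$, with equality in the first three rows. As $h\to\infty$,*
$$\log\mathcal A[T]\sim\log \mathsf E_\infty R\sim\alpha h,$$
*and, under the stated condition on $B$,*
$$\mathcal J_B[T]\sim\frac{h}{\beta I}.$$
*Consequently, if $\mathsf E_\infty R(h_\gamma)=\gamma$, then $\mathcal A[T(h_\gamma)]\ge\gamma$ and, under the same condition,*
$$\mathcal J_B[T(h_\gamma)]\sim\frac{\log\gamma}{\alpha\beta I}\qquad(\gamma\to\infty).$$

The four rows give Theorems 9, 8, 6 and 7 of [1], respectively. In particular, Low-Sum-CUSUM has delay asymptotic to
$$\frac{L}{K-M}\cdot\frac{\log\gamma}{(b-(K-L))\,I}.$$
For $L=K-M$ this is $\log\gamma/((b-M)I)$, which is Corollary 2 of [1].

## 2. Previous proofs, and what is new

Bayraktar and Lai [2] introduced the problem for $M=1$ and proved upper bounds for the two alarm rules. Without corrupt sensors, Sum-CUSUM was analysed by Mei [3], and voting rules by Banerjee and Fellouris [4]. The formulas above are due to [1].

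Huang, Huang and Lin [5] later showed that $\log\gamma/((b-M)I)$ is optimal among all rules. They quote [1] for achievability, and their converse is a separate result that we do not use. Zou, Veeravalli, Li and Towsley [6] analyse the Low-Sum statistic in a different model. Their case corresponds to $L=K-M$, where $\alpha=1$. I know of no proof of the full theorem other than that in [1].

**What is new is the proof.** It replaces the rule-by-rule analysis of [1] by one proposition and removes the following inputs.

| Bound | Used in [1] | Used here |
|---|---|---|
| Delay, upper | Farrell's theorem on simultaneous crossing by dependent random walks [7] | Strong law and inequality (1) below |
| Delay, lower | Nonlinear renewal theory; second moments of CUSUM stopping times | Strong law and Fatou's lemma |
| Time to false alarm, lower | Rényi's representation and the exact law of sums of exponential order statistics; a theorem of [4] | Markov's inequality |
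| Time to false alarm, upper | Lorden's optimality theorem [8]; asymptotic exponentiality of CUSUM run lengths | A change of measure and inequality (1) again |

Three observations produce the saving.

1. By homogeneity, the strong law for the vector $W_t$ passes directly to the detection statistic. No decomposition over subsets of sensors is needed.
2. The exponent $\alpha$ comes from a deterministic comparison with $\sum_k W_t^k$. No distribution of order statistics is needed.
3. One restart inequality gives both upper bounds.

The individual devices are standard. Restarting in blocks and truncating a likelihood ratio are used by T. L. Lai [9] and in [6]. The combination of a Chernoff bound with a union bound appears in Liu, Zhang and Mei [10, §2.1]. The reduction to two extreme attacks, and the comparison of alarm rules with voting rules, come from [1]. All of these steps are proved below.

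## 3. One proposition about honest sensors

Call $\varphi:[0,\infty)^N\to[0,\infty)$ a *score* if it is continuous, nondecreasing in each coordinate, and satisfies $\varphi(cw)=c\varphi(w)$ for $c\ge0$. Put
$$S_\varphi=\inf\{t\ge1:\varphi(W_t)\ge h\}.$$
Let $\mathbf 1_B$ denote the indicator vector of $B$.

**Proposition.** *Let $\varphi$ be a score, let $S=S_\varphi$, and let $h\to\infty$.*

*(a) If $v:=I\varphi(\mathbf 1_B)>0$, then $S/h\to1/v$ almost surely under $\mathsf P^B$, and $\mathcal J_B[S]=\mathsf E^BS\sim h/v$.*

*(b) Suppose $\alpha>0$ and $\alpha\varphi(w)\le\sum_kw_k$ for all $w$, with equality at $w=\mathbf 1_C$ for some nonempty $C\subseteq N$. Then $\log\mathsf E_\infty S\sim\alpha h$.*

**Proof.** Write $Z_t^k=\sum_{s=1}^t\ell(X_s^k)$.

*Restarting.* Let $S^{[r]}$ be the value of $S$ computed from the observations after time $r$, with the clock and all CUSUMs reset to zero. The CUSUM recursion is monotone, so the reset statistics never exceed the true ones. Hence $S\le r+S^{[r]}$. This has two consequences.

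First, if the change occurs at $\nu$, then $S^{[\nu]}$ is independent of $\mathcal F_\nu$ and has the law of $S$ under $\mathsf P^B$. Therefore $\mathcal J_B[S]=\mathsf E^BS$, with the supremum attained at $\nu=0$.

Second, let $\mathsf P$ be any of the laws $\mathsf P^B$, including $\mathsf P_\infty$, and let $m\ge1$ be an integer. The event $\{S>jm\}$ implies the $j$ independent events $\{S^{[im]}>m\}$, $0\le i<j$. Each has probability $\mathsf P(S>m)$. Thus
$$\mathsf ES\le m\sum_{j\ge0}\mathsf P(S>jm)\le\frac{m}{\mathsf P(S\le m)}.\tag{1}$$

*An exponential moment.* Fix $0<\theta<1$. Since $f$ and $g$ differ on a set of positive measure, the weighted AM–GM inequality gives
$$\rho:=\int e^{\theta\ell}f\,d\lambda=\int g^\theta f^{1-\theta}\,d\lambda<1 .$$
The recursion gives $e^{\theta W_t^k}\le1+e^{\theta W_{t-1}^k}e^{\theta\ell(X_t^k)}$. By independence and induction, any sensor whose observations all have density $f$ satisfies
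$$\mathsf E\,e^{\theta W_t^k}\le\frac1{1-\rho}\qquad\text{for all }t.\tag{2}$$

*Proof of (a).* Work under $\mathsf P^B$. For $k\notin B$, (2) and Markov's inequality make $\mathsf P^B(W_t^k>\varepsilon t)$ summable in $t$ for each $\varepsilon>0$. So $W_t^k/t\to0$ almost surely, by Borel–Cantelli.

For $k\in B$, we have $W_t^k=Z_t^k-\min_{0\le s\le t}Z_s^k$. The strong law gives $Z_t^k/t\to I>0$, so the minimum stays bounded and $W_t^k/t\to I$. Hence, almost surely,
$$\varphi(W_t)/t=\varphi(W_t/t)\longrightarrow\varphi(I\mathbf 1_B)=v .$$
It follows that $S$ is finite and tends to infinity with $h$. Dividing $\varphi(W_{S-1})<h\le\varphi(W_S)$ by $S$ gives $S/h\to1/v$.

Fatou's lemma now gives $\liminf\mathsf E^BS/h\ge1/v$. For $\varepsilon>0$ and $m=\lceil(1+\varepsilon)h/v\rceil$ we have $\mathsf P^B(S\le m)\to1$. So (1) gives $\limsup\mathsf E^BS/h\le(1+\varepsilon)/v$. Let $\varepsilon\downarrow0$.

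*Proof of (b), lower bound.* By (2), independence and Markov's inequality, for every $t$,
$$\mathsf P_\infty\big(\varphi(W_t)\ge h\big)\le\mathsf P_\infty\Big(\sum_kW_t^k\ge\alpha h\Big)\le q:=(1-\rho)^{-n}e^{-\theta\alpha h}.$$
A union bound gives $\mathsf P_\infty(S\le1/(2q))\le1/2$, so $\mathsf E_\infty S\ge1/(4q)$. Thus $\liminf h^{-1}\log\mathsf E_\infty S\ge\theta\alpha$. Let $\theta\uparrow1$.

*Proof of (b), upper bound.* Fix $\varepsilon>0$ and put
$$m=\Big\lceil\frac{(1+\varepsilon)\alpha h}{|C|I}\Big\rceil,\qquad\Lambda=\sum_{k\in C}Z_m^k,\qquad G=\{S\le m,\ \Lambda\le(1+2\varepsilon)\alpha h\}.$$
Since $\varphi(\mathbf 1_C)=|C|/\alpha$, part (a) gives $\mathsf P^C(S\le m)\to1$. The strong law gives $\Lambda/h\to(1+\varepsilon)\alpha$ under $\mathsf P^C$. Hence $\mathsf P^C(G)\to1$.

The event $G$ depends only on the observations up to time $m$. For these observations, $e^\Lambda$ is the likelihood ratio of $\mathsf P^C$ to $\mathsf P_\infty$. So for large $h$,
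$$\tfrac12\le\mathsf P^C(G)=\mathsf E_\infty\big[e^\Lambda;G\big]\le e^{(1+2\varepsilon)\alpha h}\,\mathsf P_\infty(S\le m).$$
By (1), $\mathsf E_\infty S\le2m\,e^{(1+2\varepsilon)\alpha h}$. Since $m=O(h)$ and $\varepsilon$ is arbitrary, $\limsup h^{-1}\log\mathsf E_\infty S\le\alpha$. ∎

## 4. Proof of the theorem

We use two attacks.

- In the *silent* attack, every corrupt sensor always reports a fixed point $x_0$ with $\ell(x_0)\le0$. Such a point exists because $f$ and $g$ both integrate to one. All corrupt CUSUMs stay at zero.
- In the *loud* attack, every corrupt sensor copies the current honest observation with the largest value of $\ell$, breaking ties by index. By induction, every corrupt CUSUM is always at least as large as every honest one.

**Low-Sum and voting.** Let $\Phi$ be $\mathrm{low}_L$ or $\mathrm{max}_L$. Write its argument as $(w,u)$, with honest part $w$ and corrupt part $u$. Define two scores:
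$$\varphi_0(w)=\Phi(w,0),\qquad
\varphi_1(w)=\begin{cases}\mathrm{low}_L(w)&\text{for Low-Sum},\\ \mathrm{max}_{L-M}(w)&\text{for voting}.\end{cases}$$
If every entry of $u$ is at least $\max_kw_k$, then $\Phi(w,u)=\varphi_1(w)$. By monotonicity, $\varphi_0(w)\le\Phi(w,u)\le\varphi_1(w)$ for all $u\ge0$. So under every attack,
$$R=S_{\varphi_1}\le T\le S_{\varphi_0}.$$
The loud attack attains the left bound and the silent attack attains the right. Hence
$$\mathcal A[T]=\mathsf E_\infty R,\qquad\mathcal J_B[T]=\mathcal J_B[S_{\varphi_0}].$$

The vector $(\mathbf 1_B,0)$ has $b$ ones and $K-b$ zeros. Under the stated conditions on $B$, $\varphi_0(\mathbf 1_B)$ therefore equals $b+L-K$ for Low-Sum and $1$ for voting. Part (a) gives $\mathcal J_B[T]\sim h/(\beta I)$.

For the false alarms, note that
$$\frac nL\,\mathrm{low}_L(w)\le\sum_kw_k,\qquad(L-M)\,\mathrm{max}_{L-M}(w)\le\sum_kw_k .$$
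The first inequality says that the mean of the $L$ smallest entries is at most the mean of all entries. It is an equality at $\mathbf 1_N$. The second holds because $L-M$ entries are at least $\mathrm{max}_{L-M}(w)$. It is an equality at $\mathbf 1_C$ when $|C|=L-M$. Part (b) gives $\log\mathsf E_\infty R\sim\alpha h$.

**The $L$-th alarm.** Let $V_j$ be the stopping time of the score $\mathrm{max}_j(w)$. Let $\sigma_k$ be that of the score $w_k$, which is the alarm time of honest sensor $k$.

Any $L$ sensors include at least $L-M$ honest ones. So $T\ge R$ under every attack, with equality under the loud attack, and $\mathcal A[T]=\mathsf E_\infty R$. Moreover,
$$V_1\le R\le\sum_{k\in N}\sigma_k .$$
Part (b) applies to $V_1$ and to each $\sigma_k$, with $\alpha=1$ and $C$ a singleton. Hence $\log\mathsf E_\infty R\sim h$.

If $b\ge L$, then $V_1\le T\le V_L$ under every attack. By part (a), both $\mathcal J_B[V_1]$ and $\mathcal J_B[V_L]$ are asymptotic to $h/I$. So is $\mathcal J_B[T]$.

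**The group alarm.** Regard the $M+1$ clean groups as independent honest sensors. Their densities are $f^{\otimes d}$ and $g^{\otimes d}$, and their information number is $dI$. Define $V_j$ and $\sigma_k$ for these sensors.

Any $M+1$ of the $2M+1$ groups include a clean one, and $T$ has stopped once all the clean groups have alarmed. So under every attack,
$$R=V_1\le T\le\min\Big\{V_{M+1},\ \sum_k\sigma_k\Big\}.$$
Thus $\mathcal A[T]\ge\mathsf E_\infty R$, and part (b) gives $\log\mathcal A[T]\sim\log\mathsf E_\infty R\sim h$. When $B=N$, all clean groups are affected. Part (a), applied to $V_1$ and $V_{M+1}$, gives $\mathcal J_N[T]\sim h/(dI)$.

**Calibration.** In every row, $\mathsf E_\infty R(h)$ is nondecreasing in $h$ and finite for large $h$. So $\mathsf E_\infty R(h_\gamma)=\gamma\to\infty$ forces $h_\gamma\to\infty$, and then $\alpha h_\gamma\sim\log\gamma$. Substituting this into $\mathcal J_B[T]\sim h/(\beta I)$ completes the proof. ∎

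## 5. Remarks

1. Exact calibration is not needed, which matters when the observations are discrete. The delay formula holds for any thresholds with $\log\mathcal A[T(h_\gamma)]\sim\log\gamma$.

2. The proof avoids two delicate points in [1]. Lemma 11 there, on sums of exponential order statistics, is proved only for $L<n$. At the recommended value $L=n$ the tail has an extra factor $h^{n-1}$, which is harmless at first order. Also, the exact identities used there for the group alarm presuppose that one corrupt sensor can control its group's CUSUM, which can fail when $\ell$ is bounded. Our argument treats all $L$ alike, and for groups it uses only inequalities valid under every attack.

3. The delay formulas of [1, §3], where all sensors are honest, also follow. Taking $M=0$ covers the alarm, voting and Low-Sum rules. For the sum over a nonempty set $D$ of sensors, and for the sum of the $L$ largest statistics, part (b) holds with $\alpha=1$. In part (a), $\varphi(\mathbf 1_B)$ equals $|B\cap D|$ and $\min(L,b)$, respectively.
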